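# Lower Bound on the Optical Gap of Anisotropic s-Wave Superconductors, with Application to La$_{1.85}$Sr$_{0.15}$CuO$_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** An infrared spectrum without a gap excludes isotropic s-wave pairing, but an anisotropic gap may lie below the measured range. We prove that it cannot lie arbitrarily low. In the self-consistent theory of nonmagnetic point scatterers, every order parameter without a sign change has a gap bounded from below in terms of the penetration depth and the Drude parameters. The bound holds for any gap anisotropy and any phase shift, and its dirty-limit constant is optimal to within 9%. A second bound covers momentum-dependent Born scattering. For La$_{1.85}$Sr$_{0.15}$CuO$_4$ with a circular Fermi surface, published optical parameters would require an optical gap of at least 0.42 meV, in conflict with the observed residual heat conduction.

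---

Whether the order parameter changes sign on the Fermi surface is among the first questions asked about a superconductor. For the cuprates, including La$_{1.85}$Sr$_{0.15}$CuO$_4$, Josephson interference experiments have answered it [1]. Such experiments need special junctions, so a test based on the bulk response of a single sample remains desirable.

Somal *et al.* [2] used grazing incidence reflectivity to follow the conductivity of La$_{1.85}$Sr$_{0.15}$CuO$_4$ down to 3 meV. They excluded an isotropic gap and found agreement with a d-wave model. They explicitly left open a strongly anisotropic gap with a threshold below 3 meV. Terahertz measurements and dirty d-wave calculations have since become much more detailed [3].

Two obstacles stand between such spectra and a general test of the sign. (i) Every measurement has a lowest frequency, and an anisotropic gap can be smaller. (ii) The gap opened by disorder depends on the unknown gap function. It is well known that disorder averages the anisotropy [4] and lifts accidental nodes [5,6]. Borkowski and Hirschfeld, and Fehrenbacher and Norman, proposed this as a test of the sign, using particular gap functions and varying impurity concentration [5]. A relation between the gap and measured quantities is known for isotropic pairing, where it underlies Homes scaling [7]. Broun *et al.* recently contrasted that case with pure d-wave pairing [8]. We know of no such relation for arbitrary anisotropy.

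In this Letter we remove both obstacles. Let $E_g$ be the gap in the density of states at $T=0$, so that quasiparticle absorption vanishes below $2E_g$. Let $\lambda$ be the penetration depth at $T=0$, $\tau$ the elastic scattering time, and $\sigma_n=\epsilon_0\omega_p^2\tau$. Put $w=v_{\max}^2/\langle v^2\rangle$, where $v$ is the in-plane Fermi velocity and brackets denote Fermi-surface averages. A circular Fermi surface has $w=1$. *For every order parameter $\Delta_k\ge0$ and for point scatterers of any phase shift,*

$$
\frac{\hbar}{2E_g}\le 4\left(w\,\mu_0\sigma_n\lambda^2+\tau\right). \tag{1}
$$

*The coefficient of the first term cannot be lowered below 3.67.* In terms of $\Gamma=\hbar/2\tau$ and the superfluid fraction $\rho=(c/\omega_p\lambda)^2$, Eq. (1) reads $\Gamma/E_g\le4(w/\rho+1)$.

*For Born scattering with any bounded, symmetric, inversion-invariant kernel $W_{kk'}\ge\Gamma_0>0$, every $\Delta_k\ge0$ gives*

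$$
E_g\ge\frac{\Gamma_0\,\rho}{14\,w}. \tag{2}
$$

Here isotropic scattering corresponds to $W=\Gamma$. Forward and intraband scattering may be arbitrarily strong, and vertex corrections are included.

We work in the quasiclassical theory [9], the framework of the calculations in Refs. [2,5]. The order parameter is bounded, even in $k$, independent of frequency, and not identically zero. The Fermi surface may have several sheets, and response functions are averaged over in-plane directions. The gap equation is never used.

We combine the normal and anomalous propagators into one function $t_k(\varepsilon)$. It obeys

$$
t=\Phi_\varepsilon[t]\equiv\frac{\sqrt{\Delta+\varepsilon+\Sigma[t]}}{\sqrt{\Delta-\varepsilon+\Sigma[1/t]}}, \tag{3}
$$

and the density of states is $N(\varepsilon)=\frac12\,\mathrm{Im}\langle t-1/t\rangle$. For Born scattering $\Sigma_k[t]=\langle W_{kk'}t_{k'}\rangle'$, where the prime denotes an average over $k'$. For point scatterers with phase shift $\eta$ and $\sigma_{sc}=\sin^2\eta$,

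$$
\Sigma[t]=\gamma\langle t\rangle,\qquad \gamma=\frac{\Gamma}{1-\sigma_{sc}+\sigma_{sc}\langle t\rangle\langle 1/t\rangle}. \tag{4}
$$

At $\varepsilon=i\omega$ we write $t=f+ig$, $F=\langle f\rangle$ and $G=\langle g\rangle$. Equations (3) and (4) then take the familiar form $g=a/E$, $f=(\Delta+b)/E$, with

$$
a=\omega+\gamma G,\qquad b=\gamma F,\qquad E^2=a^2+(\Delta+b)^2 .
$$

The superfluid fraction is [8]

$$
\rho=\int_0^\infty\frac{\langle v^2f^2/E\rangle}{\langle v^2\rangle}\,d\omega\le w\int_0^\infty\langle f^2/E\rangle\,d\omega . \tag{5}
$$

Both bounds use the following criterion. *If $\varepsilon_*>0$ and a bounded real function $t_*\ge1$ satisfy*

$$
\Delta+\varepsilon_*+\Sigma[t_*]\le t_*^2\left(\Delta-\varepsilon_*+\Sigma[1/t_*]\right), \tag{6}
$$

*then $E_g\ge\varepsilon_*$.*

To prove it, note that $\Sigma$ is increasing on positive functions and preserves the upper and lower half planes. For Eq. (4) this follows from $\Gamma/\Sigma=(1-\sigma_{sc})/\langle t\rangle+\sigma_{sc}\langle1/t\rangle$. Iterate Eq. (3), starting from $t=1$. For real $|\varepsilon|\le\varepsilon_*$, monotonicity and the identity $\Phi_{-\varepsilon}[1/t]=1/\Phi_\varepsilon[t]$ keep the iterates between $1/t_*$ and $t_*$. For nonreal $\varepsilon$ they lie in the same half plane as $\varepsilon$. They are therefore analytic in the plane cut along real $|\varepsilon|\ge\varepsilon_*$. They omit the negative axis and equal 1 at $\varepsilon=0$, so they and their reciprocals are locally bounded, uniformly in $k$.

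At $\varepsilon=0$ the linearized iteration is $\delta t\mapsto\langle W\delta t\rangle'/(\Delta+\langle W\rangle')$, with $W=\Gamma$ for point scatterers. Its square has supremum norm below 1, because $W$ is bounded below and $\Delta\not\equiv0$. The iterates thus converge near $\varepsilon=0$, and by Vitali's theorem throughout the cut plane. The limit is the causal solution. That solution is unique because, for $\mathrm{Im}\,\varepsilon>0$, the shift by $\varepsilon$ makes $\Phi_\varepsilon$ strictly contract hyperbolic distances, a standard argument for Dyson equations [10]. The limit is real for $|\varepsilon|<\varepsilon_*$, so $N=0$ there. This proves the criterion. The iteration also shows that $f,g\ge0$ for $\omega>0$.

We now prove Eq. (1). Set $\Gamma=1$, write $z=\Delta_k/\Gamma$, and define

$$
e(z)=\frac{\sqrt3\,z}{\sqrt{1+4z+z^2}},\qquad \Pi=\langle e(z)\rangle .
$$

We shall bound $E_g$ from below and $\rho$ from above by the single number $\Pi$, and then eliminate it.

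On the real axis take $t^{\pm1}=(z+re^{\pm\varphi})/E$, with $E^2=z^2+2zr\cosh\varphi+r^2$. Put $P=\langle z/E\rangle$ and $Q=\langle r/E\rangle$. Then Eq. (3) holds if

$$
r=\gamma\,(Q+P/\cosh\varphi),\qquad \varepsilon=\gamma P\tanh\varphi . \tag{7}
$$

Choose $\cosh\varphi=2$. Then $\sqrt{2/3}\le P+Q\le1$, and

$$
1\le\langle t\rangle\langle1/t\rangle=P^2+4PQ+Q^2\le1+2P(1-P).
$$

Hence $1\le1/\gamma\le1+2P(1-P)\le3/2$. The right side of the first equation in (7) lies between $1/4$ and $1$, so that equation has a root $0<r\le1$. At this root $P\ge\Pi/\sqrt3$. The criterion gives

$$
\frac1{E_g}\le\frac2{\sqrt3}\left[\frac1P+2(1-P)\right]\le\frac2\Pi+\frac4{\sqrt3}-\frac{4\Pi}3 . \tag{8}
$$

For $\Pi\ge1$ the right side is below 3, and Eq. (1) follows. From now on let $\Pi<1$.

On the imaginary axis write $(a,b)=r(\cos\theta,\sin\theta)$ and $s=\sin\theta$, so that $E^2=z^2+2zrs+r^2$. Define $P$ and $Q$ as before, using this $E$. Now $P+Q\ge1$, $G=Q\cos\theta$ and $F=P+Qs$. Self-consistency gives

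$$
\omega=\gamma P\cot\theta,\qquad r=\gamma Q+\sqrt{\omega^2+\gamma^2P^2}. \tag{9}
$$

With $m^2=G^2+F^2\le1$, Eq. (4) gives $1\le\gamma\le m^{-2}$. Equation (9) then implies $r\ge1$ and $r\ge\omega+1-P$. The identity

$$
3(z^2+2zs+1)-(1+s)(1+4z+z^2)=(2-s)(z-1)^2
$$

shows that $P\le\Pi/\sqrt{1+s}$. Projecting $(G,F)$ on the direction $\theta$ gives $m\ge Q+Ps\ge1-P(1-s)$. Finally, $G+F\ge1$ gives $b\le F/[F^2+(1-F)^2]\le(1+\sqrt2)/2$. Collecting these estimates,

$$
\omega\le\frac{\gamma\Pi\sqrt{1-s}}{s},\quad \sqrt\gamma\le\frac1{1-\Pi(1-s)},\quad r\ge\max(1,\omega+1-\Pi),\quad b<\frac54 . \tag{10}
$$

Since $b=\gamma F$, the integrand of Eq. (5) splits exactly as

$$
\langle f^2/E\rangle=\frac{s^2}\gamma+\langle K\rangle,\qquad K=\frac{f^2}E-\frac{fb}{r^2}=\frac{z(z+b)\,[a^2-b(z+b)]}{E^3r^2}. \tag{11}
$$

The first term describes the pairing that scattering spreads over the whole Fermi surface. If $s^2/\gamma>u^2$ with $0<u<1$, then $s>u\sqrt\gamma\ge u$. Equation (10) then gives

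$$
\omega\le\frac{\Pi\sqrt{1-u}}{u\,[1-\Pi(1-u)]}\le\frac{\Pi\sqrt{1-u}}u\left[1+\frac{(1-u)\Pi}{1-\Pi}\right].
$$

This bounds the length of the set of frequencies where $s^2/\gamma>u^2$. Integrating it against $2u\,du$ yields

$$
\int_0^\infty\frac{s^2}\gamma\,d\omega\le\frac43\Pi+\frac45\,\frac{\Pi^2}{1-\Pi}. \tag{12}
$$

For the second term we construct, for each $z$, a nonincreasing function $H(r)\ge K$ such that

$$
H(1)\le\tfrac23e(z),\qquad\int_1^\infty H\,dr\le\tfrac23e(z). \tag{13}
$$

First let $z\le7/8$, and write $f=\sin\theta_k$. Then $K=(z/Er)\sin\theta_k\cos(\theta_k+\theta)$, and

$$
\sin\theta_k\cos(\theta_k+\theta)=\tfrac12[\sin(2\theta_k+\theta)-s]\le\tfrac12(1-s). \tag{14}
$$

Since $E\ge r$, we may take $H=z/(2r^2)$. Both conditions (13) reduce to $1+4z+z^2\le16/3$, which holds in this range.

Next let $z>7/8$, and put $R^2=z^2+r^2$. We have $E^3\ge R^3(1+3zb/R^2)$ and

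$$
\frac{(z+b)[a^2-b(z+b)]}{r^2}\le z+b\Big(1-\frac{z^2}{R^2}\Big)=z\Big(1+\frac{3zb}{R^2}\Big)+b\,\frac{r^2-3z^2}{R^2}.
$$

With $x_+=\max(x,0)$, we may therefore take

$$
H=\frac{z^2}{R^3}+\frac54\,\frac{z\,(r^2-3z^2)_+}{R^5}.
$$

This function decreases, because $dH/d(r^2)\le(\frac54z-\frac32z^2)/R^5<0$. Also $H(1)=z^2/(1+z^2)^{3/2}<0.39$, while $\frac23e(z)>0.44$. With $\nu=1/z$, its integral is

$$
1-\frac{\nu}{\sqrt{1+\nu^2}}+\frac54\Big(\sqrt3-\frac53\Big)\nu\;\le\;J(\nu)\equiv1-\frac\nu{\sqrt{1+\nu^2}}+0.082\,\nu .
$$

Both $J$ and $\frac23e=(2/\sqrt3)(1+4\nu+\nu^2)^{-1/2}$ are convex in $\nu$. The tangents to $\frac23e$ at $\nu=1/4$ and $\nu=2/3$ lie above the lines $1.023-0.878\nu$ and $0.815-0.370\nu$, respectively. We have $J(0)=1$, $J(0.4)<0.662$ and $J(8/7)<0.342$. So $J$ lies below the first line on $[0,0.4]$ and below the second on $[0.4,8/7]$. This establishes Eq. (13).

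The bound on $r$ in Eq. (10) now gives

$$
\int_0^\infty\langle K\rangle\,d\omega\le\Big\langle\Pi H(1)+\int_1^\infty H\,dr\Big\rangle\le\tfrac23\Pi(1+\Pi).
$$

Adding Eq. (12), we obtain

$$
\frac\rho w\le2\Pi+\frac{22}{15}\frac{\Pi^2}{1-\Pi},\qquad\text{that is,}\qquad\frac2\Pi\le\frac{4w}\rho+\frac{22}{15-4\Pi}.
$$

On $0\le\Pi\le1$ the convex function $22/(15-4\Pi)-4\Pi/3$ is largest at $\Pi=0$. Equation (8) therefore yields

$$
\frac1{E_g}\le\frac{4w}\rho+\frac4{\sqrt3}+\frac{22}{15}<\frac{4w}\rho+4,
$$

which is Eq. (1).

To see how much these estimates lose, consider first an isotropic dirty superconductor. It has $\hbar/2E_g=(\pi/2)\mu_0\sigma_n\lambda^2$ [7]. For $w=1$ and $\rho\ll1$, no anisotropy can therefore lower the gap by more than a factor $8/\pi$ at fixed $\sigma_n\lambda^2$.

Nearly all of this factor can be realized. Take Born point scatterers and $w=1$. Let $z=2$ on a fraction $q\to0$ of the Fermi surface and $z=0$ elsewhere, an analogue of McMillan's proximity model [11]. Inside the gap the states with $z=0$ have real positive $t$, so Eq. (7) applies with $r\ge1-q$. Thus

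$$
E_g\le\frac q{1-q}\max_\varphi\frac{2\tanh\varphi}{\sqrt{5+4\cosh\varphi}}<\frac{0.4806\,q}{1-q}.
$$

The maximum occurs where $C=\cosh\varphi$ solves $2C^3=6C+5$, at $C\approx2.054$.

At fixed $\omega$ we have $a\to1+\omega$ and $b\to0$. By Fatou's lemma, the states with $z=2$ contribute at least $1-1/\sqrt5$ to the lower limit of $\rho/q$. At fixed $\omega/q$ we have $r\to1$ and $\omega/q\to2\cot\theta/\sqrt{5+4\sin\theta}$. The remaining states therefore contribute at least

$$
\int_0^{\pi/2}\frac{4\cos^2\theta\,d\theta}{\sqrt{5+4\sin\theta}}\ge\frac\pi{\sqrt{5+16/(3\pi)}},
$$

by Jensen's inequality. The two contributions sum to more than $1.766$. Hence $\Gamma\rho/E_g>3.67$ for small $q$, where the term $\tau$ in Eq. (1) is negligible.

We turn to momentum-dependent scattering and Eq. (2). Set $\Gamma_0=1$ and $V=W-1\ge0$. Define $(L_V\xi)_k=\langle V_{kk'}(\xi_k-\xi_{k'})\rangle'$, and likewise $L_W$. Let $\xi$ solve $(1+\Delta+L_V)\xi=\Delta$. The maximum principle gives $0\le\xi\le1$. The role of $\Pi$ is now played by $P_0=\langle\xi\rangle$. The equation for $\xi$ implies

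$$
(\Delta+L_W)(1-\xi)=P_0,\qquad P_0=\langle\xi^2\rangle+\langle\Delta(1-\xi)^2\rangle+\langle\xi L_V\xi\rangle . \tag{15}
$$

Take $t_*=1+\sqrt2(1-\xi)$. Since $t_k^2/t_{k'}\ge2t_k-t_{k'}$ for positive $t$,

$$
\Delta(t_*^2-1)+t_*^2\Sigma[1/t_*]-\Sigma[t_*]\ge2(\Delta+L_W)(t_*-1)=2\sqrt2\,P_0 .
$$

Also $1+t_*^2\le4+2\sqrt2$. Criterion (6) thus gives

$$
E_g\ge P_0/(1+\sqrt2). \tag{16}
$$

On the imaginary axis put $f=\sin\theta_k$, $g=\cos\theta_k$ and $(a,b)=(\omega+G,F)=r(\cos\theta,\sin\theta)$. With $\delta_k=\theta_k-\theta$ and $\alpha=\pi/2-\theta$, Eq. (3) becomes

$$
r\sin\delta_k-\Delta_k\sin(\alpha-\delta_k)+\langle V\sin(\delta_k-\delta_{k'})\rangle'=0 . \tag{17}
$$

At the infimum of $\delta_k$ the last two terms are nonpositive. Hence $\delta_k\ge0$, and $r=F/\sin\theta\ge1$.

Equation (17) is Kirchhoff's law for a nonlinear network, and we compare it with the linear network of Eq. (15). Let $I=r\langle\sin\delta\rangle=\langle\Delta\sin(\alpha-\delta)\rangle$. For any function $\zeta$,

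$$
I=r\langle\zeta\sin\delta\rangle+\langle\Delta(1-\zeta)\sin(\alpha-\delta)\rangle+\tfrac12\langle\langle V(\zeta_k-\zeta_{k'})\sin(\delta_k-\delta_{k'})\rangle\rangle .
$$

The choice $\zeta=\delta/\alpha$, together with $x\sin x\ge\sin^2x$ for $|x|\le\pi/2$, gives

$$
r\langle\sin^2\delta\rangle+\langle\Delta\sin^2(\alpha-\delta)\rangle+\tfrac12\langle\langle V\sin^2(\delta_k-\delta_{k'})\rangle\rangle\le\alpha I .
$$

The choice $\zeta=\xi$, the Cauchy–Schwarz inequality and Eq. (15) then give $I^2\le\alpha I\,rP_0$. Since $\langle\sin\delta\rangle=F\cos\theta-G\sin\theta=\omega\sin\theta$, we have

$$
\omega\sin\theta=\langle\sin\delta\rangle\le(\pi/2-\theta)P_0 . \tag{18}
$$

A superflow replaces $\omega$ by $\omega+i\mathbf v\cdot\mathbf p_s$. By parity it leaves $\Delta$ unchanged to first order. Linearizing Eq. (3) gives $\rho=\int_0^\infty h\,d\omega$, with

$$
h=\frac{\langle f\mathbf v\cdot M^{-1}f\mathbf v\rangle}{\langle v^2\rangle},\qquad(M\phi)_k=E_k\phi_k-\langle W\cos(\theta_k-\theta_{k'})\phi_{k'}\rangle' .
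$$

Here $E_kg_k=\omega+\langle Wg\rangle'=a+\langle Vg\rangle'$. We bound $h$ in two ways.

First, $Mg\ge\omega>0$, so the Neumann series for $M^{-1}$ converges and has nonnegative terms. Differentiating Eq. (3) gives $M\,d\theta_k/d\omega=-f$. Therefore $h\le w\langle fM^{-1}f\rangle=w\,dG/d\omega$. Using $1-G\le F=r\sin\theta$, $r\le1+\omega$ and Eq. (18), we find

$$
\int_{\omega_1}^\infty h\,d\omega\le\frac\pi2\Big(1+\frac1{\omega_1}\Big)wP_0 .
$$

Second, the constant part of $W$ drops out of the integral in $M$ on odd functions. The inequality $2|\phi_k\phi_{k'}|\le\phi_k^2g_{k'}/g_k+\phi_{k'}^2g_k/g_{k'}$ then gives $M\ge a/g$ on those functions. With Eqs. (14) and (18),

$$
\frac hw\le\frac{\langle f^2g\rangle}a=\sin^2\theta+\frac{\langle\sin\delta\,\sin\theta_k\cos(\theta_k+\theta)\rangle}{r\cos\theta}\le\sin^2\theta+\frac\pi4P_0 .
$$

Integrating over level sets as in Eq. (12), we obtain from Eq. (18)

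$$
\int_0^\infty\sin^2\theta\,d\omega\le2P_0\int_0^{\pi/2}(\pi/2-\theta)\cos\theta\,d\theta=2P_0 .
$$

We use the second bound below $\omega_1=\sqrt2$ and the first above it. The result is $\rho\le(2+\pi/2+\pi/\sqrt2)\,wP_0$. Since $(1+\sqrt2)(2+\pi/2+\pi/\sqrt2)<14$, Eq. (16) proves Eq. (2). Some condition like $\Gamma_0>0$ is necessary, because a decoupled normal band closes the gap while leaving $\rho$ finite.

For La$_{1.85}$Sr$_{0.15}$CuO$_4$, Ref. [2] gives $\hbar\omega_p=0.73$ eV, $\hbar/\tau=6$ meV, and $\lambda=4300$ Å at 4 K. Taking $\lambda(0)\le\lambda(4\,\mathrm K)$, we have $\rho\ge0.395$. With $w=1$, every sign-preserving order parameter must then satisfy

$$
2E_g\ge0.42\ \text{meV},\qquad E_g/k_B\ge2.4\ \text{K}.
$$

For $w=2$ these values become 0.24 meV and 1.4 K. The range left open in Ref. [2] thus acquires a lower end. For $w=1$, quasiparticle absorption below 100 GHz that persists as $T\to0$ excludes all such states at once.

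Heat transport already probes lower energies. Takeya *et al.* [12] measured La$_{2-x}$Sr$_x$CuO$_4$ down to 90 mK. They found a residual linear thermal conductivity throughout the superconducting range, varying smoothly through optimal doping, with coefficient 0.20 mW/(cm K$^2$) at $x=0.17$. A gap of 2.4 K would give a Boltzmann factor of $e^{-24}$ at 0.1 K, which is incompatible with this term. The comparison assumes that the two sets of crystals have similar $\lambda$ and $\tau$, but the margin is wide. If only a third of the fitted scattering rate is elastic, the bound for $w=1$ is still 0.8 K. For extended impurities Eq. (2) gives about $(\Gamma_0/w\Gamma)\times1$ K, which is decisive only if large-angle scattering is appreciable.

These results are theorems about the homogeneous, self-consistent theory with nonmagnetic scattering. They do not cover spin-flip scattering, retardation, normal inclusions, or the small tails in the density of states produced by rare disorder configurations [13]. They also do not exclude the $s+id$ state mentioned in Ref. [2], whose s component may be arbitrarily small. For La$_{1.85}$Sr$_{0.15}$CuO$_4$ our conclusion agrees with the Josephson experiments [1]. What is new is that it follows from bulk quantities without a model of the gap function.

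In summary, the penetration depth and the Drude parameters set a lower limit on the gap of any sign-preserving superconductor with nonmagnetic point scatterers. In the dirty limit the bound is optimal to within 9%. Combined with published heat transport, it extends the optical exclusion of isotropic s-wave pairing in La$_{1.85}$Sr$_{0.15}$CuO$_4$ to sign-preserving pairing of any anisotropy.

---

[1] C. C. Tsuei and J. R. Kirtley, Rev. Mod. Phys. **72**, 969 (2000); C. C. Tsuei *et al.*, Phys. Rev. Lett. **93**, 187004 (2004).

[2] H. S. Somal *et al.*, Phys. Rev. Lett. **76**, 1525 (1996).

[3] F. Mahmood *et al.*, Phys. Rev. Lett. **122**, 027003 (2019); N. R. Lee-Hone *et al.*, Phys. Rev. B **98**, 054506 (2018).

[4] D. Markowitz and L. P. Kadanoff, Phys. Rev. **131**, 563 (1963); P. Hohenberg, Sov. Phys. JETP **18**, 834 (1964).

[5] L. S. Borkowski and P. J. Hirschfeld, Phys. Rev. B **49**, 15404 (1994); R. Fehrenbacher and M. R. Norman, Phys. Rev. B **50**, 3495 (1994).

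[6] S. V. Pokrovsky and V. L. Pokrovsky, arXiv:cond-mat/9503059; V. Mishra *et al.*, arXiv:0901.2653.

[7] D. C. Mattis and J. Bardeen, Phys. Rev. **111**, 412 (1958); C. C. Homes *et al.*, Nature **430**, 539 (2004); V. G. Kogan, Phys. Rev. B **87**, 220507 (2013).

[8] D. M. Broun, V. Mishra, J. S. Dodge, and P. J. Hirschfeld, arXiv:2502.13351.

[9] G. Eilenberger, Z. Phys. **214**, 195 (1968).

[10] J. W. Helton, R. Rashidi Far, and R. Speicher, Int. Math. Res. Not. **2007**, rnm086.

[11] W. L. McMillan, Phys. Rev. **175**, 537 (1968).

[12] J. Takeya, Y. Ando, S. Komiya, and X. F. Sun, Phys. Rev. Lett. **88**, 077001 (2002); see also M. Sutherland *et al.*, Phys. Rev. B **67**, 174520 (2003).

[13] A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **34**, 1144 (1972).
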